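\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{condD}{Condition D}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\bT}{\mathbf T}
\newcommand{\intTh}{\operatorname{int}(\Theta)}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of Lockhart's conditional limit law\\
for goodness-of-fit tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lockhart proved that, in an exponential family, the law of a
Cram\'er--von Mises statistic given the sufficient statistic merges with
its parametric bootstrap law, uniformly over compact sets of parameters.
We give a short proof which needs no Edgeworth expansions and no theory
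of empirical processes with estimated parameters. The conditional limit
is read off from the density of a subsample, and the bootstrap limit
follows from it by averaging. The same proof covers the
Anderson--Darling statistic, and a short supplement covers the
Kolmogorov--Smirnov statistic.
\end{abstract}

\noindent\emph{Keywords:} conditional test; exponential family;
goodness-of-fit; local central limit theorem; parametric bootstrap.

\section{Introduction}\label{intro}

This paper gives a short proof that two ways of calibrating a
goodness-of-fit test, conditioning and the parametric bootstrap, agree in
large samples. The data $X_1,\ldots,X_n$ are real, independent and
identically distributed (i.i.d.). Under the null hypothesis their common
law $P_\theta$ has density
\[
f(x;\theta)=c(x)\exp\{\theta'T(x)-\kappa(\theta)\}
\]
with respect to a $\sigma$-finite measure, for some $\theta$ in the
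natural parameter space $\Theta\subset\R^k$. Write $F(x,\theta)$ for the
distribution function, $\bT_n=\sum_{i=1}^nT(X_i)$ for the sufficient
statistic and $\hat\theta_n$ for the maximum likelihood estimate. On the
time scale $s=F(x,\hat\theta_n)$ the estimated empirical process is
\[
W_n(s)=n^{-1/2}\sum_{i=1}^n\bigl[1\{F(X_i,\hat\theta_n)\le s\}-s\bigr],
\]
and the Cram\'er--von Mises statistic with weight $\psi$ is
\begin{equation}\label{cvm}
S_n=\int_0^1\psi^2(s)W_n^2(s)\dd s .
\end{equation}

Let $G_n(\cdot\,|\,t)$ be the distribution function of $S_n$ given
$\bT_n=t$, and let $H_n(\cdot\,;\theta)$ be its unconditional
distribution function under $\theta$. The conditional test refers $S_n$
to $G_n(\cdot\,|\,\bT_n)$, while the bootstrap refers it to
$H_n(\cdot\,;\hat\theta_n)$. The main theorem of Lockhart
\cite[Theorem~1]{Lockhart} says that these two reference distributions
are uniformly close when $\psi$ is continuous on $[0,1]$.

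Lockhart's proof, the only one we know of, expands $S_n$ in an orthogonal
series. The leading terms are handled by a conditional central limit
theorem of Holst \cite{Holst81}. The tail is controlled through the
conditional covariance of $W_n$. This requires Rao--Blackwell estimates
to be expanded through order $1/n$, and hence a uniform Edgeworth
expansion. The resulting limit is then matched with the unconditional
one, which is taken from the theory of estimated empirical processes.

Two observations remove these steps. First, given $\bT_n$, any fixed
fraction $a<1$ of the sample has a bounded density relative to an i.i.d.\
sample, and this density depends only on the subsample's own sufficient
statistic. This lets us treat $\psi W_n$ in one piece, as a sum in
$L^2(0,1)$. Second, $H_n$ is a mixture of the $G_n$, so only the
conditional limit has to be found. Since $\hat\theta_n$ is constant given
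$\bT_n$, the effect of estimating $\theta$ never has to be expanded.

The devices we combine are not new. Setting aside a small fraction of a
conditioned sum goes back to Le Cam \cite{LeCam} and was developed by
Holst \cite{Holst79,Holst81}. Janson \cite{Janson} splits such a sum in
order to bound its moments. Diaconis and Freedman \cite{DF} study the
conditional law of a subsample in an exponential family. Passing from
conditional to unconditional limits is the theme of Sethuraman
\cite{Sethuraman} and Sweeting \cite{Sweeting}. Closest to our
Theorem~\ref{condlimit} is the work of Asmussen and Glynn \cite{AG}, who
obtain functional limits for the empirical distribution function of the
steps of a real random walk conditioned to end at $nb$; in our notation
this is the case $k=1$, $T(x)=x$. Our contribution is to assemble these
devices into a direct proof of Lockhart's theorem.

Section~\ref{main} states the theorem and derives it from three lemmas.
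Section~\ref{discussion} treats $P$-values and two statistics left open
in \cite{Lockhart}. The lemmas are proved in Section~\ref{proofs}. We use
no result of \cite{Lockhart} and quote no conditional limit theorem.

\section{Main results}\label{main}

\subsection{Assumptions and statement}

For $\theta\in\intTh$ all moments of $T(X_1)$ are finite and continuous
in $\theta$. Its mean is $\mu(\theta)=\nabla\kappa(\theta)$ and its
covariance matrix is $V(\theta)=\nabla^2\kappa(\theta)$. Let
$\varphi_\theta$ be the characteristic function of $T(X_1)-\mu(\theta)$.
Throughout we make the same assumption on the model as \cite{Lockhart}.

\begin{condD}
Each compact $\Gamma\subset\intTh$ admits an integer $r$ with
$\sup_{\theta\in\Gamma}\int_{\R^k}|\varphi_\theta(v)|^r\dd v<\infty$.
\end{condD}

By Fourier inversion $\bT_r$ then has a Lebesgue density. Hence $X_1$ has
no atoms, so that $F(X_1,\theta)$ is uniform under $P_\theta$, and
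$V(\theta)$ is positive definite. It follows that $\mu$ is a
homeomorphism of $\intTh$ onto an open set, and that $\hat\theta_n=\theta$
whenever $\bT_n=n\mu(\theta)$. When $\bT_n/n$ is outside that open set,
$W_n$ may be defined in any measurable way.

The theorem concerns every $\theta\in\Gamma$, whereas a conditional law
is determined only almost everywhere. We therefore fix the natural
version, which is the continuous one.

\begin{lemma}\label{version}
There is an $r_0$ such that, for $j\ge r_0$ and $\theta\in\intTh$,
$\bT_j$ has a continuous density $p_j(\cdot\,;\theta)$, with $\{p_j>0\}$
free of $\theta$. For $n\ge2r_0$ the law of the sample given $\bT_n=t$
has a version $Q_{n,t}$, free of $\theta$, which is weakly continuous on
$\{p_n>0\}$. For every $t$ in this set, $Q_{n,t}(\bT_n=t)=1$, and under
$Q_{n,t}$ any subsample $(X_i)_{i\in I}$ of size $m\le n-r_0$ has density
\begin{equation}\label{bayes}
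p_{n-m}\Bigl(t-\sum_{i\in I}T(x_i);\theta\Bigr)\Big/p_n(t;\theta)
\end{equation}
with respect to the product law $P_\theta^m$.
\end{lemma}

We compute $G_n(\cdot\,|\,t)$ from $Q_{n,t}$. Lockhart's theorem is the
case of the following in which $\psi$ is continuous on $[0,1]$.

\begin{theorem}\label{mainthm}
Assume Condition~D, and let $S_n$ be given by \eqref{cvm} with $\psi$
measurable and
\begin{equation}\label{weight}
\int_0^1s(1-s)\psi^2(s)\dd s<\infty .
\end{equation}
Then, for each compact $\Gamma\subset\intTh$,
\[
\lim_{n\to\infty}\ \sup_{\theta\in\Gamma}\ \sup_{x\in\R}\
\bigl|G_n(x\,|\,n\mu(\theta))-H_n(x;\theta)\bigr|=0 .
\]
\end{theorem}

If $\psi=0$ almost everywhere then $S_n=0$, so we exclude this case. By
compactness it is enough to prove that
\begin{equation}\label{goal}
\sup_x|G_n(x\,|\,n\mu_n)-H_n(x;\theta_n)|\to0,
\qquad \mu_n=\mu(\theta_n),
\end{equation}
whenever $\theta_n\to\theta$ in $\intTh$. Fix such a sequence and write
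$V=V(\theta)$ and $Q_n=Q_{n,n\mu_n}$. The proof has three steps.
\begin{enumerate}
\item Subtract from each summand of $\psi W_n$ its regression on
$T(X_i)$. Under $Q_n$ this leaves the sum unchanged.
\item Show that conditioning does not affect the limit law of the sum of
the first $\lfloor an\rfloor$ residuals, and that the other residuals
contribute little when $a$ is near 1.
\item Average over $\bT_n$ to obtain the same limit for $H_n$.
\end{enumerate}

\subsection{Conditional limits}\label{condsec}

Let $\|\cdot\|$ be the norm of $L^2=L^2(0,1)$. For $0<u<1$ define
$h(u)\in L^2$ by
\[
h(u)(s)=\psi(s)\{1(u\le s)-s\},
\]
and put $h(0)=h(1)=0$. For $0<u<v<1$ we have
\begin{equation}\label{increment}
h(u)-h(v)=\psi\,1_{[u,v)},
\end{equation}
so $h$ is continuous on $(0,1)$. If $U$ is uniform, then $h(U)$ has mean
0 and $\E\|h(U)\|^2$ is the integral in \eqref{weight}. Put
\[
U_i=F(X_i,\theta_n),\qquad
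Z_I=n^{-1/2}\sum_{i\in I}\{T(X_i)-\mu_n\}
\quad\text{for } I\subset\{1,\ldots,n\}.
\]
We need an ordinary central limit theorem, and the limiting form of
\eqref{bayes}.

\begin{lemma}\label{clt}
Let $m=m_n\to\infty$. For i.i.d.\ sampling from $P_{\theta_n}$,
\[
m^{-1/2}\sum_{i=1}^m\bigl(h(U_i),\,T(X_i)-\mu_n\bigr)\Rightarrow(B,Z)
\qquad\text{in }L^2\times\R^k .
\]
The limit is centred Gaussian, with the covariance of
$(h\{F(X_1,\theta)\},T(X_1))$ under $P_\theta$.
\end{lemma}

\begin{lemma}\label{local}
Let $I=I_n\subset\{1,\ldots,n\}$ satisfy $|I|/n\to a\in(0,1)$. For large
$n$ we have $p_n(n\mu_n;\theta_n)>0$, and under $Q_n$ the subsample
$(X_i)_{i\in I}$ has a density $\ell_n(Z_I)$ with respect to
$P_{\theta_n}^{|I|}$. Uniformly in $z\in\R^k$,
\[
\ell_n(z)\to\ell(z)=(1-a)^{-k/2}\exp\Bigl\{-\frac{z'V^{-1}z}{2(1-a)}\Bigr\}.
\]
\end{lemma}

Regress $B$ on $Z$: let $b=V^{-1}\E(ZB)$, a column of $k$ elements of
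$L^2$, and set
\[
Y=B-b'Z .
\]
Then $Y$ and $Z$ are jointly Gaussian and uncorrelated, hence
independent. The law of $Y$ depends on $\theta$ but not on the sequence
$\theta_n$.

\begin{theorem}\label{condlimit}
Assume Condition~D and \eqref{weight}. Under $Q_n$, we have
$\psi W_n\Rightarrow Y$ in $L^2$.
\end{theorem}

\begin{proof}
Define
\[
R_i=h(U_i)-b'\{T(X_i)-\mu_n\},\qquad Y_I=n^{-1/2}\sum_{i\in I}R_i .
\]
Under $\theta_n$ the $R_i$ are i.i.d.\ with mean 0, and
$C=\sup_n\E_{\theta_n}\|R_1\|^2$ is finite. Fix $a\in(0,1)$, let
$I=\{1,\ldots,\lfloor an\rfloor\}$ and let $J$ be its complement. Under
$Q_n$ we have $\hat\theta_n=\theta_n$ and
$\sum_{i=1}^n\{T(X_i)-\mu_n\}=0$, so that almost surely
\[
\psi W_n=Y_I+Y_J .
\]

Let $g:L^2\to\R$ be bounded, with Lipschitz constant at most 1. By
Lemma~\ref{clt}, $(Y_I,Z_I)\Rightarrow\sqrt a\,(Y,Z)$ under $\theta_n$.
Lemma~\ref{local} and the independence of $Y$ and $Z$ give
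\[
\E_{Q_n}g(Y_I)=\E_{\theta_n}\{g(Y_I)\ell_n(Z_I)\}
\to\E g(\sqrt a\,Y)\;\E\ell(\sqrt a\,Z).
\]
Taking $g\equiv1$ shows that the last factor is 1.

Next apply Lemma~\ref{local} to $J$, with $1-a$ in place of $a$. The
density of that subsample is at most $a^{-k/2}+o(1)$, so
\[
\limsup_n\E_{Q_n}\|Y_J\|^2
\le a^{-k/2}\limsup_n\E_{\theta_n}\|Y_J\|^2\le Ca^{-k/2}(1-a).
\]
The last three displays yield
\[
\limsup_n\bigl|\E_{Q_n}g(\psi W_n)-\E g(Y)\bigr|
\le\{Ca^{-k/2}(1-a)\}^{1/2}+(1-\sqrt a)\,\E\|Y\| .
\]
Let $a\uparrow1$. Bounded Lipschitz functions determine weak convergence,
so the theorem follows.
\end{proof}

Let $H$ be the distribution function of $\|Y\|^2$; we check that it is
continuous. Diagonalizing the covariance of $Y$ writes $\|Y\|^2$ as
$\sum_j\lambda_jN_j^2$, with $\lambda_j\ge0$ and the $N_j$ independent
standard normal. Such a sum has no atoms unless $Y=0$ almost surely. In
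that case $B$ would lie in the span of $b_1,\ldots,b_k$. So would $h(U)$,
which has the same covariance, and then, by continuity, so would every
$h(u)$. This is impossible, because \eqref{increment} applied to $k+1$
disjoint intervals on which $\int\psi^2>0$ gives $k+1$ nonzero orthogonal
elements.

Since $S_n=\|\psi W_n\|^2$, and since weak convergence to a continuous
distribution function is uniform, Theorem~\ref{condlimit} gives
\begin{equation}\label{Glimit}
\sup_x|G_n(x\,|\,n\mu_n)-H(x)|\to0 .
\end{equation}

\subsection{Unconditional limits}\label{uncondsec}

Put $\Delta_n(y)=\sup_x|G_n(x\,|\,ny)-H(x)|$. We have proved
\eqref{Glimit}, with the same $H$, for every parameter sequence tending
to $\theta$. As $\mu$ is a homeomorphism onto an open set, this says that
$\Delta_n(y_n)\to0$ whenever $y_n\to\mu(\theta)$. Choosing $y_n$ to come
within $1/n$ of the supremum below, we obtain
\[
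d_n=\sup\{\Delta_n(y):|y-\mu_n|\le n^{-1/4}\}\to0 .
\]
Now $H_n(x;\theta_n)=\E_{\theta_n}G_n(x\,|\,\bT_n)$ and $\Delta_n\le1$.
By Chebyshev's inequality,
\[
\sup_x|H_n(x;\theta_n)-H(x)|\le\E_{\theta_n}\Delta_n(\bT_n/n)
\le d_n+n^{-1/2}\tr V(\theta_n)\to0 .
\]
Together with \eqref{Glimit} this proves \eqref{goal}, and hence
Theorem~\ref{mainthm}. \qed

\section{Discussion}\label{discussion}

Nothing in this section is needed for Theorem~\ref{mainthm}.

\begin{remark}
The statement about $P$-values in \cite[Theorem~2]{Lockhart} follows at
once. Suppose the data are i.i.d., from the model or not, with
$\E T(X_1)=\mu(\theta)$ for some $\theta\in\intTh$. By the strong law,
almost surely $\hat\theta_n$ eventually lies in a compact neighbourhood
of $\theta$ in $\intTh$ and satisfies $\bT_n=n\mu(\hat\theta_n)$. The
difference between the $P$-values $1-G_n(S_n\,|\,\bT_n)$ and
$1-H_n(S_n;\hat\theta_n)$ therefore tends to 0 almost surely.
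\end{remark}

\begin{remark}
The weight $\psi(s)=\{s(1-s)\}^{-1/2}$ satisfies \eqref{weight}. Thus
Theorem~\ref{mainthm} includes the Anderson--Darling statistic, which was
left open in \cite[Remark~6]{Lockhart}.
\end{remark}

\begin{remark}
Lockhart \cite[Section~1]{Lockhart} conjectures that $W_n$ converges
conditionally in $D[0,1]$, and identifies tightness as the obstacle.
Lemma~\ref{local} supplies it. Let
$w(f,\delta)=\sup_{|s-t|\le\delta}|f(s)-f(t)|$. By Donsker's theorem, the
empirical process $\alpha_m$ of $m$ i.i.d.\ uniform variables satisfies
\[
\lim_{\delta\downarrow0}\limsup_{m}P\{w(\alpha_m,\delta)>\eta\}=0
\qquad\text{for each }\eta>0 .
\]
Split the sample into two halves. Under $Q_n$ each half has density at
most $2^{k/2}+o(1)$ relative to a law which makes its $U_i$ i.i.d.\
uniform. Since $w$ is subadditive in $f$, the same relation holds for
$W_n$ under $Q_n$. Also $W_n(0)=0$. These two facts imply that the
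sequence is tight in $D[0,1]$, with every limit law carried by $C[0,1]$
\cite[Theorem~15.5]{Billingsley}. The inclusion of $D[0,1]$ in $L^2$ is
continuous, and a law on $C[0,1]$ is determined by its image in $L^2$.
Hence Theorem~\ref{condlimit} with $\psi\equiv1$ identifies the limit:
under $Q_n$, $W_n$ converges weakly in $D[0,1]$ to a continuous centred
Gaussian process $W$ whose law depends only on $\theta$.

Now let $\psi$ be continuous on $[0,1]$ and not identically 0. Then
$\sup|\psi W_n|\Rightarrow\sup|\psi W|$ under $Q_n$. The process $\psi W$
has the law of $Y$, so it is not almost surely 0. The norm of a centred
Gaussian element of a separable Banach space has a continuous
distribution function unless the element is almost surely 0; see
Tsirel'son \cite{Tsirelson}. So \eqref{Glimit} holds for this statistic,
and Section~\ref{uncondsec} applies unchanged. The conclusion of
Theorem~\ref{mainthm} thus holds for the Kolmogorov--Smirnov statistic
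$\sup|\psi W_n|$ as well.
\end{remark}

\begin{remark}
Our argument gives no rate of convergence. It also bypasses, and does not
reprove, the expansions of Rao--Blackwell estimates in
\cite[Section~3]{Lockhart}, which have other uses.
\end{remark}

\section{Proofs}\label{proofs}

In the proofs of Lemmas~\ref{clt} and~\ref{local} we use the fact that
$P_{\theta_n}\to P_\theta$ in total variation. This is Scheff\'e's
theorem, since the densities converge pointwise.

\subsection{Proof of Lemma~\ref{version}}

Formula \eqref{bayes} is Bayes' rule; the only issue is to have it at
every $t$. Fix $\theta_0\in\intTh$ and $r_0$ with
$|\varphi_{\theta_0}|^{r_0}$ integrable. Under $\theta_0$, each $\bT_j$
with $j\ge r_0$ has a bounded continuous density $p_j$. Passing from
$\theta_0$ to $\theta$ multiplies the densities of both
$(X_1,\ldots,X_j)$ and $\bT_j$ by
$\exp[(\theta-\theta_0)'\bT_j-j\{\kappa(\theta)-\kappa(\theta_0)\}]$.
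This changes neither the conditional laws nor the measure described by
\eqref{bayes}, so we may work under $\theta_0$.

Let $K_j(u,\cdot)$ be any regular conditional law of $(X_1,\ldots,X_j)$
given $\bT_j=u$. When $p_n(t)>0$, set
\[
Q_{n,t}=\frac1{p_n(t)}\int K_{r_0}(u,\cdot)\otimes K_{n-r_0}(t-u,\cdot)\;
p_{r_0}(u)\,p_{n-r_0}(t-u)\dd u ;
\]
for other $t$ use any fixed law. The displayed measure is a probability
carried by $\{\bT_n=t\}$, because the exceptional values of $u$ do not
contribute to the integral. Also $\int Q_{n,t}\,p_n(t)\dd t=P_{\theta_0}^n$.
So $Q_{n,t}$ is a version of the conditional law.

If $A$ is a product of $n$ Borel sets, then $p_n(t)Q_{n,t}(A)$ is a
convolution of two bounded integrable functions, and so is continuous in
$t$. This gives weak continuity. If moreover $A$ restricts only the
coordinates in $I$, then
\[
p_n(t)Q_{n,t}(A)
=\E_{\theta_0}\Bigl\{1_A\;p_{n-m}\Bigl(t-\sum_{i\in I}T(X_i)\Bigr)\Bigr\}
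\qquad\text{for all }t,
\]
since both sides are continuous densities of the measure
$P_{\theta_0}^n(A\cap\{\bT_n\in\cdot\,\})$. Such sets $A$ determine the
law of the subsample, and \eqref{bayes} follows. \qed

\subsection{Proof of Lemma~\ref{clt}}

We use the classical central limit theorem in a separable Hilbert space:
if $\xi_1,\xi_2,\ldots$ are i.i.d.\ and centred with
$\E\|\xi_1\|^2<\infty$, then $m^{-1/2}\sum_{i=1}^m\xi_i$ converges weakly
to the centred Gaussian law with the covariance of $\xi_1$
\cite[Section~1.8]{VW}. The moving parameter is handled by a coupling, as
in Bickel and Freedman \cite[Section~8]{BF}.

Let $\zeta_n$ have the law of $(h\{F(X_1,\theta_n)\},T(X_1)-\mu_n)$ under
$P_{\theta_n}$, and define $\zeta$ likewise with $\theta$ in place of
$\theta_n$. Both are centred. Convergence in total variation gives
$F(x,\theta_n)\to F(x,\theta)$, so that
$h\{F(x,\theta_n)\}\to h\{F(x,\theta)\}$ for $P_\theta$-almost every $x$.
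Using convergence in total variation again, we get
$\zeta_n\Rightarrow\zeta$. Moreover,
\[
\E\|\zeta_n\|^2=\E\|h(U)\|^2+\tr V(\theta_n)\to\E\|\zeta\|^2 .
\]
By Skorokhod's representation we may assume $\zeta_n\to\zeta$ almost
surely. Fatou's lemma, applied to
$2\|\zeta_n\|^2+2\|\zeta\|^2-\|\zeta_n-\zeta\|^2\ge0$, then shows that
$\E\|\zeta_n-\zeta\|^2\to0$. For independent copies
$(\zeta_n^{(i)},\zeta^{(i)})$ of this pair,
\[
\E\Bigl\|m^{-1/2}\sum_{i=1}^m\zeta_n^{(i)}
-m^{-1/2}\sum_{i=1}^m\zeta^{(i)}\Bigr\|^2=\E\|\zeta_n-\zeta\|^2\to0 ,
\]
and the classical theorem applies to the second sum. \qed

\subsection{Proof of Lemma~\ref{local}}

We follow the usual proof of the local central limit theorem
\cite[Section~XV.5]{Feller}. Let $j=j_n\to\infty$, let $q_j$ be the
continuous density of $(\bT_j-j\mu_n)/\sqrt j$ under $\theta_n$, and let
$\phi$ be the $N(0,V)$ density. Take $r$ from Condition~D for the compact
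set $\{\theta,\theta_1,\theta_2,\ldots\}$. For large $n$, Fourier
inversion gives
\begin{equation}\label{inversion}
\sup_z|q_j(z)-\phi(z)|\le
\int\bigl|\varphi_{\theta_n}(v/\sqrt j)^j-e^{-v'Vv/2}\bigr|\dd v .
\end{equation}

Third moments are bounded, so
$\varphi_{\theta_n}(v)=1-v'V(\theta_n)v/2+O(|v|^3)$ uniformly in $n$.
Hence the integrand in \eqref{inversion} tends to 0 pointwise, and there
are $\gamma,\delta>0$ with $|\varphi_{\theta_n}(v)|\le e^{-\gamma|v|^2}$
for $|v|\le\delta$ and all $n$. By dominated convergence, the integral
over $|v|\le\delta\sqrt j$ tends to 0.

Since $\varphi_\theta^r$ is the characteristic function of a density,
$\sup_{|v|\ge\delta}|\varphi_\theta(v)|<1$. Convergence in total
variation makes $|\varphi_{\theta_n}|\to|\varphi_\theta|$ uniformly. So
there is a $\rho<1$ such that $|\varphi_{\theta_n}(v)|\le\rho$ for
$|v|\ge\delta$ and large $n$. By Condition~D,
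\[
\int_{|v|>\delta\sqrt j}|\varphi_{\theta_n}(v/\sqrt j)|^j\dd v
\le j^{k/2}\rho^{\,j-r}\int|\varphi_{\theta_n}(v)|^r\dd v\to0 .
\]
The integral of $e^{-v'Vv/2}$ over the same region also tends to 0. Thus
$q_j\to\phi$ uniformly.

Apply this with $j=n$ and with $j=n-m$, where $m=|I|$. Then
$q_n(0)\to\phi(0)>0$, so $p_n(n\mu_n;\theta_n)>0$ for large $n$. With
parameter $\theta_n$ and $t=n\mu_n$, the density \eqref{bayes} is
$\ell_n(Z_I)$, where
\[
\ell_n(z)=\Bigl(\frac n{n-m}\Bigr)^{k/2}\,
\frac{q_{n-m}\bigl(-z\sqrt{n/(n-m)}\,\bigr)}{q_n(0)} .
\]
Because $\phi$ is continuous and vanishes at infinity, this converges
uniformly to $(1-a)^{-k/2}\phi(z/\sqrt{1-a})/\phi(0)=\ell(z)$. \qed

\end{document}
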